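\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\renewcommand{\phi}{\varphi}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Pow}{{\rm Pow}}
\newcommand{\F}{\mathcal F}
\newcommand{\Orb}{\mathcal O}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[On the Hausdorff dimension of attracting laminations]{On the Hausdorff dimension of attracting laminations for automorphisms of free groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich proved a free group analog of the Birman--Series theorem: every attracting lamination of an exponentially growing $\phi\in\Out(F_r)$, as well as its set of endpoints in $\partial F_r$, has Hausdorff and packing dimension $0$. His proof depends on the Hilion--Levitt classification of complexity functions, and through it on completely split train tracks.

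We give a short proof that uses only ordinary relative train track maps and bounded cancellation. The same argument shows that the ending lamination of every atoroidal $\phi\in\Out(F_r)$, fully irreducible or not, has Hausdorff and packing dimension $0$. This answers a question of Kapovich.
\end{abstract}

\maketitle

\section{Introduction}

Birman and Series~\cite{BirSer} showed that the complete simple geodesics on a closed hyperbolic surface fill a set of Hausdorff dimension only $1$. The reason is combinatorial: the number of types of simple geodesic arcs grows polynomially with their length. Kapovich~\cite{Kap} obtained a counterpart of this theorem for the free group $F_r$ of finite rank $r\ge 2$. It concerns the finite set $\mathcal L(\phi)$ of \emph{attracting laminations} that Bestvina, Feighn and Handel~\cite{BFH00} associate with an exponentially growing $\phi\in\Out(F_r)$. Each $L\in\mathcal L(\phi)$ is a subset of $\partial^2F_r=\{(p,q)\in\partial F_r\times\partial F_r: p\ne q\}$; see Section~\ref{sect:L} for the definition.

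For any $L\subseteq\partial^2F_r$, the \emph{set of endpoints} $\E_L\subseteq \partial F_r$ is the projection of $L$ to the first coordinate. Given a visual metric $d$ on $\partial F_r$, we give $\partial^2F_r$ the metric $\widehat d$ equal to the maximum of the two coordinate distances. We write $\dim_H$ and $\dim_p$ for the Hausdorff and packing dimensions. The purpose of this paper is to give a short proof of the main theorem of~\cite{Kap} (see Section~\ref{sect:L} below):

\begin{thm}[Kapovich]\label{thm:A}
Let $\phi\in\Out(F_r)$ be exponentially growing and let $L\in\mathcal L(\phi)$. Let $d$ be a visual metric on $\partial F_r$, with any visual parameter $a>1$. Then, with respect to $d$ and $\widehat d$,
\[
\dim_H(\E_L)=\dim_p(\E_L)=0\quad\text{and}\quad \dim_H(L)=\dim_p(L)=0.
\]
\end{thm}

A covering argument reduces Theorem~\ref{thm:A} to bounding the number of paths of length $n$ that occur in leaves of $L$, and the difficulty lies in this bound. For fully irreducible $\phi$, Kapovich derives it from the theory of primitive substitutions. For general $\phi$ he invokes a theorem of Hilion and Levitt~\cite{HL22}, which says that this number grows like $n$, $n\log\log n$, $n\log n$ or $n^2$. That theorem adapts Pansiot's classification for substitutions~\cite{Pan}. To control cancellation it uses the completely split train tracks of Feighn and Handel~\cite{FH11}. These refine the improved relative train tracks of~\cite{BFH00}, which in turn refine the relative train tracks of Bestvina and Handel~\cite{BH92}.

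We use neither the classification nor the two refinements. In their place we prove the following statement directly (see Section~\ref{sect:RTT} below). Here $[\gamma]$ is the reduced form of a path $\gamma$.

\begin{thm}\label{thm:B}
Let $f:\Gamma\to\Gamma$ be a relative train track map and let $\gamma$ be any finite edge-path in $\Gamma$. Then the number of paths of length $\le n$ that occur in at least one of the paths $[f^k(\gamma)]$, $k\ge 0$, is bounded by a polynomial in $n$.
\end{thm}

Unlike~\cite{HL22}, we do not determine the degree of the polynomial, and this is what makes a short proof possible. Having \emph{some} polynomial bound is preserved by products of boundedly many paths, however much they cancel. It is therefore enough to treat single edges, by induction on the strata, and Nielsen paths and exceptional paths never have to be considered. The one serious case is an edge with $f(e)=eu$, where we meet the unbounded products $u\,f(u)\cdots f^{k-1}(u)$. In~\cite[Section~5.4]{BFH00} the graph and the map are modified until these products have no cancellation. We leave the cancellation in place and bound the complexity by a projection argument in the universal cover. This is Proposition~\ref{prop:key}, the main new step.

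Several ingredients are borrowed. The covering argument in Section~\ref{sect:dim} is essentially the one in~\cite[Section~7]{Kap}. The count for exponential strata is the classical one for substitutions~\cite{ELR,Pan}, as in~\cite{HL22}. It uses the standard fact that the lower subpaths of an iterated edge lie in finitely many orbits; see for instance~\cite{CH}. In Proposition~\ref{prop:key}, the device of labeling a vertex by its displacement, so that a repeated label yields a fixed element of $F_r$, comes from the work of Goldstein and Turner~\cite{GT} and Cooper~\cite{Coo} on fixed subgroups. The projection argument is an elementary relative, for trees, of Behrstock's inequality~\cite{Beh}.

Since Theorem~\ref{thm:B} applies to every path, it also applies to Mitra's ending laminations (see Section~\ref{sect:EL} below):

\begin{cor}\label{cor:C}
Let $\phi\in\Out(F_r)$ be atoroidal. Then the conclusion of Theorem~\ref{thm:A} holds for the ending lamination $\Lambda_\phi$ and for the Cannon--Thurston lamination $\Lambda$ of the inclusion $F_r\le F_r\rtimes_\phi\mathbb Z$.
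\end{cor}

This is proved in~\cite{Kap} when $\phi$ is also fully irreducible, and the general case is one of the open problems in~\cite[Section~10]{Kap}.

\section{Paths and complexity functions}

\subsection{Graphs and paths}

\begin{conv}
Throughout, $\Gamma$ is a \emph{marked graph}, that is, a finite connected graph with an identification $\pi_1(\Gamma)=F_r$. Its universal cover is the tree $T$, with the metric $d_T$ in which every edge has length $1$. We identify $\partial T$ with $\partial F_r$.

A \emph{path} is a finite edge-path in $\Gamma$, not necessarily reduced. Vertices count as \emph{trivial} paths. A path $\gamma$ has length $|\gamma|$, inverse $\gamma^{-1}$ and reduced form $[\gamma]$. A \emph{segment} is an oriented geodesic $[x,y]$ between vertices of $T$, and its \emph{label} is the reduced path in $\Gamma$ to which it projects.
\end{conv}

\subsection{Complexity functions}

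\begin{defn}[Thin sets]
For a set $W$ of reduced paths, let $\F[W]$ consist of all subpaths of elements of $W$, their inverses, and all trivial paths. Put
\[
\beta_W(n)=\#\{\gamma\in\F[W]:|\gamma|\le n\}.
\]
We call $W$ \emph{thin} if $\beta_W(n)$ is bounded by a polynomial in $n$.
\end{defn}

Finite sets are thin, and so are finite unions of thin sets. If $W$ is thin, then so is every subset of $\F[W]$.

\begin{lem}\label{lem:thin}
Let $W$ be thin. Then the following sets are thin:
\begin{enumerate}
\item for fixed $m\ge 1$, the set of all $[w_1\cdots w_m]$, where $w_1,\dots,w_m\in\F[W]$ can be concatenated;
\item the set $\Pow(W)$ of all $[w^m]$, where $w\in W$ is closed and $m\ge 1$ is arbitrary.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Reducing $w_1\cdots w_m$ leaves a subpath, possibly empty, of each $w_i$. So every subpath of the result, and its inverse, is a concatenation of $m$ elements of $\F[W]$. At most $\beta_W(n)^m$ such concatenations have length $\le n$.

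(2) Write a nontrivial closed $w\in W$ as $tvt^{-1}$ with $v$ cyclically reduced, so that $[w^m]=tv^mt^{-1}$. A subpath of length $\le n$ has the form $\alpha v^j\alpha'$, where $\alpha,\alpha'$ are subpaths of $w$, where $0\le j\le n$, and where $|v|\le n$ if $j>0$. Together with their inverses, there are at most $(n+1)\beta_W(n)^3$ such paths.
\end{proof}

\section{Laminary languages and packing dimension}\label{sect:dim}

We use the following standard properties of dimension; see~\cite{BP}. For any subset of a metric space, $\dim_H\le\dim_p$. Packing dimension does not increase under Lipschitz maps, and a countable union of sets of packing dimension $0$ has packing dimension $0$. Finally, $\dim_p(S)$ is at most the upper box dimension of $S$. In particular, if $b>1$ and if for each $n$ the set $S$ is covered by $N_n$ sets of diameter $O(b^{-n})$, then
\begin{equation}\label{eq:box}
\dim_p(S)\le\limsup_{n\to\infty}\frac{\log N_n}{n\log b}.
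\end{equation}

A \emph{visual metric} on $\partial F_r$ with parameter $a>1$ is a metric within a bounded factor of $a^{-(p,q)}$. Here $(p,q)$ is the Gromov product, at some base-point, in a proper geodesic space on which $F_r$ acts properly and cocompactly by isometries. Any two visual metrics are bi-H\"older equivalent; see~\cite{KB02}. So for each visual metric $d$ and each vertex $x\in T$ there are $b>1$ and $K>0$ such that
\begin{equation}\label{eq:vis}
d(p,q)\le Kb^{-n}\quad\text{whenever the rays $[x,p)$ and $[x,q)$ share $n$ edges.}
\end{equation}

\begin{defn}[Laminary language]
Let $L$ be any subset of $\partial^2F_r$. A \emph{leaf} of $L$ is a geodesic in $T$ from $p$ to $q$ with $(p,q)\in L$. The \emph{language} $L_\Gamma$ is the set of labels of segments contained in leaves of $L$.
\end{defn}

\begin{prop}\label{prop:dim}
Let $L\subseteq\partial^2F_r$ be such that $L_\Gamma$ is thin. Then, for every visual metric, $L$ and $\E_L$ have Hausdorff and packing dimension $0$.
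\end{prop}

\begin{proof}
For a vertex $x\in T$, let $L(x)$ be the set of pairs in $L$ whose leaf passes through $x$. Sort these leaves according to their subsegment of length $2n$ centered at $x$. Such a segment is determined by its label, so there are at most $\beta_{L_\Gamma}(2n)$ classes. By~\eqref{eq:vis}, each class has $\widehat d$-diameter at most $Kb^{-n}$. Hence $\dim_p(L(x))=0$ by~\eqref{eq:box}.

Since $L$ is the countable union of the sets $L(x)$, we have $\dim_p(L)=0$. Since $\E_L$ is a Lipschitz image of $L$, we have $\dim_p(\E_L)=0$. The Hausdorff dimensions are therefore $0$ as well.
\end{proof}

\section{Free group automorphisms and train track maps}

\subsection{Graph maps and products of iterates}

By a \emph{graph map} we mean a homotopy equivalence $f:\Gamma\to\Gamma$ that takes vertices to vertices and edges to nontrivial paths, not necessarily reduced. Powers of graph maps are graph maps. The \emph{orbit} of a path $\gamma$ is
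\[
\Orb_f(\gamma)=\{[f^k(\gamma)]:k\ge 0\}.
\]

\begin{rem}\label{rem:edges}
If every edge of $\gamma$ has a thin orbit, then so does $\gamma$. This follows from Lemma~\ref{lem:thin}(1) with $m=|\gamma|$.
\end{rem}

We need the bounded cancellation lemma in the following form.

\begin{lem}[\cite{Coo}; {\cite[Lemma~2.3.1]{BFH00}}]\label{lem:BCC}
Let $h:T\to T$ be a lift of a graph map. There is an integer $C\ge 0$ such that, for every segment $[x,x']$ and every vertex $y\in[x,x']$, the vertex $h(y)$ is within distance $C$ of $[h(x),h(x')]$.
\end{lem}

The next proposition makes no train track assumption.

\begin{prop}\label{prop:key}
Let $f:\Gamma\to\Gamma$ be a graph map. Let $\Delta$ be a subgraph such that $f(\Delta)\subseteq\Delta$ and every path in $\Delta$ has a thin orbit. Let $u$ be a path in $\Delta$ from a vertex $v$ to $f(v)$. Then the paths
\[
u_k=[u\,f(u)\cdots f^{k-1}(u)],\qquad k\ge 1,
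\]
form a thin set.
\end{prop}

\begin{proof}
Lift $u$ to a path in $T$ from $x_0$ to $x_1$. Let $h$ be the lift of $f$ with $h(x_0)=x_1$. Let $C$ be as in Lemma~\ref{lem:BCC}, and let $M$ be the maximum of $|f(e)|$ over the edges $e$ of $\Gamma$. Put
\[
x_k=h^k(x_0),\qquad I_k=[x_k,x_{k+1}],\qquad Y=\bigcup_{k\ge 0}I_k.
\]
The label of $I_k$ is $[f^k(u)]$, which belongs to the thin set $U=\Orb_f(u)$. The set $Y$ is a subtree that projects into $\Delta$, and $u_k$ is the label of $[x_0,x_k]\subseteq Y$.

For a vertex $y\in Y$, let $\delta(y)$ be the label of $[y,h(y)]$, and let $D$ be the set of all these labels. If $y\in I_k$, then $h(y)$ is within distance $C$ of $I_{k+1}$. So $\delta(y)$ is the reduced product of a subpath of $[f^k(u)]$, a subpath of $[f^{k+1}(u)]$ and a path of length $\le C$. By Lemma~\ref{lem:thin}(1), the set $D$ is thin.

\smallskip
\noindent\emph{Case 1: $\delta(y)=\delta(y')$ for two distinct vertices $y,y'\in Y$.}

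Then some $1\ne g\in F_r$ takes $[y,h(y)]$ to $[y',h(y')]$. The lifts $gh$ and $hg$ of $f$ agree at $y$, so $gh=hg$. The set $Y\cup gY$ is connected, because $y'\in Y\cap gY$. Hence the label $w$ of $[x_0,gx_0]$ is a closed path in $\Delta$, and $\Orb_f(w)$ is thin. Since $gx_k=h^k(gx_0)$, the label of $[x_k,gx_k]$ is $[f^k(w)]$.

For every vertex $x\in T$, the segment $[x,gx]$ meets the axis of $g$. We can therefore travel from $x_0$ to $x_k$ first inside $[x_0,gx_0]$, then along the axis, and then inside $[x_k,gx_k]$. Labels of segments of the axis belong to $\F[\Pow(\{w\})]$. Thus $u_k$ is a reduced product of three elements of $\F[\Pow(\Orb_f(w))]$, and Lemma~\ref{lem:thin} gives the result.

\smallskip
\noindent\emph{Case 2: $\delta$ is injective.}

It suffices to bound the number of labels of segments $\sigma\subseteq Y$ of length $\le n$ by a polynomial in $n$.

First consider the segments with $d_T(\sigma,h(\sigma))\le C$. As $h(\sigma)$ has diameter at most $Mn$, both endpoints $y$ of such a segment satisfy $|\delta(y)|\le (M+1)n+C$. Since $\delta$ is injective, there are at most $\beta_D\big((M+1)n+C\big)^2$ such segments.

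Now suppose that $d_T(\sigma,h(\sigma))>C$. We show that $\sigma$ is covered by at most four of the segments $I_k$. Let $\pi:T\to\sigma$ be the nearest point projection. The connected set $h(\sigma)$ lies in one component $B$ of $T-\sigma$, and $\pi(B)$ is a single vertex $z$. The complement $T-B$ is a subtree at distance $>C$ from $h(\sigma)$.

We claim that all vertices $x$ with $h(x)\notin B$ have the same projection to $\sigma$. Indeed, suppose that $x,x'$ are two such vertices and $\pi(x)\ne\pi(x')$. Then the vertex $y=\pi(x)$ lies on $[x,x']$. But $h(y)\in h(\sigma)$, while $[h(x),h(x')]\subseteq T-B$. This contradicts Lemma~\ref{lem:BCC} and proves the claim. Call the common projection $z'$ (put $z'=z$ if there are no such vertices). As $x_{k+1}=h(x_k)$, we obtain
\[
\pi(x_k)=z'\quad\text{or}\quad\pi(x_{k+1})=z\qquad\text{for every }k\ge 0.
\]

If $I_k$ meets $\sigma$, then $I_k\cap\sigma=[\pi(x_k),\pi(x_{k+1})]$, so this interval contains $z$ or $z'$. These intervals cover $\sigma$, since $\sigma\subseteq Y$. Among those containing $z$, keep one that reaches farthest toward each end of $\sigma$, and do the same for $z'$. The intervals kept, at most four in number, still cover $\sigma$. Hence the label of $\sigma$ is a concatenation of four elements of $\F[U]$, and there are at most $\beta_U(n)^4$ such labels.

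The total is at most $\beta_D\big((M+1)n+C\big)^2+\beta_U(n)^4$, which is polynomially bounded.
\end{proof}

\subsection{Relative train track maps}\label{sect:RTT}

Bestvina and Handel~\cite[Theorem~5.12]{BH92} proved that every element of $\Out(F_r)$ is represented by a \emph{relative train track map} $f:\Gamma\to\Gamma$. We list the properties of such a map that we use.

It is a graph map, and it comes with $f$-invariant subgraphs $\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma_N=\Gamma$, where $\Gamma_0$ has no edges. For convenience we include all vertices in every $\Gamma_i$. The \emph{stratum} $H_i$ is the set of edges of $\Gamma_i$ not in $\Gamma_{i-1}$, taken with both orientations. Its \emph{transition matrix} records how many times the image of each unoriented edge of $H_i$ crosses each unoriented edge of $H_i$. This matrix is either zero, or a permutation matrix, or irreducible with Perron--Frobenius eigenvalue $\lambda>1$. In the last case $H_i$ is called \emph{exponential}, and every $e\in H_i$ satisfies:
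\begin{enumerate}
\item[(a)] the path $f(e)$ begins and ends with edges of $H_i$;
\item[(b)] for every $k\ge1$, no edge of $H_i$ is cancelled when $f^k(e)$ is reduced.
\end{enumerate}
Property (a) is part of the definition, and (b) is~\cite[Lemma~5.8]{BH92} applied to $e$ and its iterates.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We show by induction on $i$ that every path in $\Gamma_i$ has a thin orbit. This is clear for $i=0$. Assume it for $\Gamma_{i-1}$. By Remark~\ref{rem:edges}, it suffices to show that $\Orb_f(e)$ is thin for every $e\in H_i$.

\smallskip
\noindent\emph{Case 1: the transition matrix is zero.}
Then $f(e)$ lies in $\Gamma_{i-1}$, so the set $\Orb_f(e)=\{e\}\cup\Orb_f(f(e))$ is thin.

\smallskip
\noindent\emph{Case 2: the transition matrix is a permutation matrix.}
Choose $s\ge1$ such that each $e\in H_i$ satisfies $f^s(e)=t^{-1}eu$ for some paths $t,u$ in $\Gamma_{i-1}$. Define $t_k$ and $u_k$ as in Proposition~\ref{prop:key}, for the map $f^s$ and the subgraph $\Delta=\Gamma_{i-1}$. Then
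\[
[f^{sk}(e)]=[t_k^{-1}\,e\,u_k].
\]
By Proposition~\ref{prop:key} and Lemma~\ref{lem:thin}(1), the set $\Orb_{f^s}(e)$ is thin. By Remark~\ref{rem:edges}, every path in $\Gamma_i$ now has a thin $f^s$-orbit. Hence $\Orb_f(e)=\bigcup_{j=0}^{s-1}\Orb_{f^s}(f^j(e))$ is thin.

\smallskip
\noindent\emph{Case 3: $H_i$ is exponential.}
Let $P$ be the finite set consisting of the trivial paths and of the maximal subpaths in $\Gamma_{i-1}$ of the paths $f(e)$, $e\in H_i$. By the inductive hypothesis, $Z=\bigcup_{\mu\in P}\Orb_f(\mu)$ is thin. By (a) and induction on $k$, for $e\in H_i$ we have
\[
f^k(e)=e_0\mu_1e_1\cdots\mu_me_m,
\]
where each $e_l$ belongs to $H_i$ and each $\mu_l$ is the image of an element of $P$ under a nonnegative power of $f$. By (a) and (b), for every $j\ge0$,
\begin{equation}\label{eq:tiles}
[f^{k+j}(e)]=[f^j(e_0)]\,[f^j(\mu_1)]\,[f^j(e_1)]\cdots[f^j(\mu_m)]\,[f^j(e_m)].
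\end{equation}
There is no cancellation on the right, and each $[f^j(\mu_l)]$ belongs to $Z$.

By (b) and the Perron--Frobenius theorem, there is $c>0$ with $|[f^j(e)]|\ge c\lambda^j$ for all $e\in H_i$ and $j\ge0$. Given $n\ge2$, take the least $j\ge 0$ with $c\lambda^j>n$, so that $j=O(\log n)$. The set
\[
W_n=\{[f^k(e)]: e\in H_i,\ 0\le k\le j\}
\]
consists of $O(\log n)$ paths of length at most $M^j=n^{O(1)}$, where $M$ is the maximal length of the image of an edge of $\Gamma$. Therefore $\#\F[W_n]=n^{O(1)}$.

A subpath of~\eqref{eq:tiles} of length $\le n$ is too short to contain a whole term $[f^j(e_l)]$. So it is a concatenation of an element of $\F[W_n]$, an element of $\F[Z]$ and an element of $\F[W_n]$. The same is trivially true for subpaths of $[f^k(e)]$ with $k<j$. Thus
\[
\beta_{\Orb_f(e)}(n)\le(\#\F[W_n])^2\,\beta_Z(n)=n^{O(1)},
\]
as required.
\end{proof}

\subsection{Attracting laminations}\label{sect:L}

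We recall the definitions from~\cite[Sections~2.2 and~3.1]{BFH00}. The \emph{space of lines} $\mathcal B$ is the quotient of $\partial^2F_r$ by the action of $F_r$ and the interchange of coordinates. The group $\Out(F_r)$ acts on $\mathcal B$. In any marked graph $\Gamma$, a line is an unoriented bi-infinite reduced edge-path. The sets $N(\gamma)$ of lines containing a given reduced path $\gamma$ form a basis for the topology of $\mathcal B$. A homotopically nontrivial closed path determines a periodic line, and periodic lines are dense.

\begin{defn}[Attracting lamination, {\cite[Definition~3.1.5]{BFH00}}]\label{defn:L}
An \emph{attracting lamination} of $\phi\in\Out(F_r)$ is the closure in $\mathcal B$ of a line $\ell$ such that:
\begin{enumerate}
\item for some $s\ge1$, there is a neighborhood $V$ of $\ell$ such that $\phi^s(V)\subseteq V$ and the sets $\phi^{sk}(V)$, $k\ge0$, form a neighborhood basis of $\ell$;
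\item $\ell$ is birecurrent and is not carried by a $\phi$-periodic free factor of rank one.
\end{enumerate}
We identify an attracting lamination with its preimage in $\partial^2F_r$.
\end{defn}

Only condition (1) is needed below.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\ell$, $s$ and $V$ be as in Definition~\ref{defn:L} for $L$, and let $f:\Gamma\to\Gamma$ be a relative train track map representing $\phi^s$. Choose a closed path $w$ in $\Gamma$ whose periodic line lies in $V$.

Let $\gamma\in L_\Gamma$. The open set $N(\gamma)$ meets the closure of $\ell$, so it contains $\ell$. It therefore contains $\phi^{sk}(V)$ for some $k$, and in particular it contains the periodic line of $f^k(w)$. Thus $\gamma$ or $\gamma^{-1}$ is a subpath of $[f^k(w)^m]$ for some $m\ge 1$. This shows that
\[
L_\Gamma\subseteq\F[\Pow(\Orb_f(w))].
\]
By Theorem~\ref{thm:B} and Lemma~\ref{lem:thin}(2), the language $L_\Gamma$ is thin. Proposition~\ref{prop:dim} completes the proof.
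\end{proof}

\section{Ending laminations and the Cannon--Thurston map}\label{sect:EL}

Let $\phi\in\Out(F_r)$ be \emph{atoroidal}, meaning that no positive power of $\phi$ fixes a nontrivial conjugacy class. Then $G_\phi=F_r\rtimes_\phi\mathbb Z$ is word-hyperbolic~\cite{Br00}, and the inclusion of $F_r$ extends to the \emph{Cannon--Thurston map} $\partial F_r\to\partial G_\phi$~\cite{M98}. The \emph{Cannon--Thurston lamination} $\Lambda\subseteq\partial^2F_r$ consists of the pairs that this map identifies.

\begin{defn}[Ending lamination]
Let $f:\Gamma\to\Gamma$ be a topological representative of $\phi$. For a nontrivial cyclically reduced closed path $w$, let $\Lambda_{\phi,w}\subseteq\partial^2F_r$ be the set of pairs $(p,q)$ with the following property: the label of each segment of the geodesic from $p$ to $q$ occurs in a cyclic permutation of the cyclically reduced form of some $f^k(w)$, $k\ge1$. The \emph{ending lamination} of $\phi$ is $\Lambda_\phi=\bigcup_w\Lambda_{\phi,w}$.
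\end{defn}

The set $\Lambda_\phi$ does not depend on $f$, and Mitra~\cite{M97} proved that $\Lambda=\Lambda_\phi\cup\Lambda_{\phi^{-1}}$. See~\cite[Section~9]{Kap} for this formulation and for further references.

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Take $f$ to be a relative train track map. The language of $\Lambda_{\phi,w}$ is contained in $\F[\Pow(\Orb_f(w))]$, which is thin by Theorem~\ref{thm:B} and Lemma~\ref{lem:thin}(2). By Proposition~\ref{prop:dim}, both $\Lambda_{\phi,w}$ and its set of endpoints have packing dimension $0$. Taking the countable union over $w$ gives the result for $\Lambda_\phi$. The same argument applies to $\Lambda_{\phi^{-1}}$, and the result for $\Lambda$ follows.
\end{proof}

\section{Open problems}

Train tracks enter our proof only through the filtration and properties (a) and (b). Hilion and Levitt~\cite{HL22} point to the lack of a suitable train track theory as the obstacle to extending their theorem to injective endomorphisms. This suggests the following question.

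\begin{prob}
Let $\Phi$ be an injective endomorphism of $F_r$ and let $w\in F_r$. Do the reduced words $\Phi^k(w)$, $k\ge0$, form a thin set? For automorphisms, is there an equally short proof that uses no train tracks at all?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Beh}
J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

\bibitem{BFH00}
M. Bestvina, M. Feighn and M. Handel, \emph{The Tits alternative for $\Out(F_n)$. I. Dynamics of exponentially-growing automorphisms}, Ann. of Math. (2) \textbf{151} (2000), 517--623.

\bibitem{BH92}
M. Bestvina and M. Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. (2) \textbf{135} (1992), 1--51.

\bibitem{BirSer}
J. S. Birman and C. Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology \textbf{24} (1985), 217--225.

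\bibitem{BP}
C. J. Bishop and Y. Peres, \emph{Fractals in probability and analysis}, Cambridge Studies in Advanced Mathematics, 162, Cambridge University Press, 2017.

\bibitem{Br00}
P. Brinkmann, \emph{Hyperbolic automorphisms of free groups}, Geom. Funct. Anal. \textbf{10} (2000), 1071--1089.

\bibitem{Coo}
D. Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra \textbf{111} (1987), 453--456.

\bibitem{CH}
R. Coulon and A. Hilion, \emph{Growth and order of automorphisms of free groups and free Burnside groups}, arXiv:1309.3981.

\bibitem{ELR}
A. Ehrenfeucht, K. P. Lee and G. Rozenberg, \emph{Subword complexities of various classes of deterministic developmental languages without interactions}, Theoret. Comput. Sci. \textbf{1} (1975), 59--75.

\bibitem{FH11}
M. Feighn and M. Handel, \emph{The recognition theorem for $\Out(F_n)$}, Groups Geom. Dyn. \textbf{5} (2011), 39--106.

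\bibitem{GT}
R. Z. Goldstein and E. C. Turner, \emph{Fixed subgroups of homomorphisms of free groups}, Bull. London Math. Soc. \textbf{18} (1986), 468--470.

\bibitem{HL22}
A. Hilion and G. Levitt, \emph{A Pansiot-type subword complexity theorem for automorphisms of free groups}, arXiv:2208.00676.

\bibitem{Kap}
I. Kapovich, \emph{On the Hausdorff dimension and attracting laminations for fully irreducible automorphisms of free groups}, J. Groups Complex. Cryptol. \textbf{18} (2026), no. 1; arXiv:2410.02058.

\bibitem{KB02}
I. Kapovich and N. Benakli, \emph{Boundaries of hyperbolic groups}, Combinatorial and geometric group theory, Contemp. Math., 296, Amer. Math. Soc., 2002, 39--93.

\bibitem{M97}
M. Mitra, \emph{Ending laminations for hyperbolic group extensions}, Geom. Funct. Anal. \textbf{7} (1997), 379--402.

\bibitem{M98}
M. Mitra, \emph{Cannon--Thurston maps for hyperbolic group extensions}, Topology \textbf{37} (1998), 527--538.

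\bibitem{Pan}
J.-J. Pansiot, \emph{Complexit\'e des facteurs des mots infinis engendr\'es par morphismes it\'er\'es}, Automata, languages and programming (Antwerp, 1984), Lecture Notes in Comput. Sci., 172, Springer, 1984, 380--389.

\end{thebibliography}
\end{document}
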